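\documentclass[centertags,leqno,11pt]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}

\theoremstyle{change}
{\theorembodyfont{\slshape}
\newtheorem{thm}{Theorem.}[subsection]
\newtheorem{cor}[thm]{Corollary.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{prop}[thm]{Proposition.}}
\numberwithin{equation}{subsection}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bf}}
\makeatother

\newcommand{\proof}{\noindent{\bf Proof:\ }}
\newcommand{\Endproof}{\hspace*{\fill}$\Box$\vspace{1ex}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bA}{{\bf A}}
\newcommand{\GL}{{\rm GL}}
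\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\geo}{{\rm geo}}

\title{\sc Galois realizations of special linear groups\\
and twists of the Legendre curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dettweiler proved that $\SL_{2n+1}(\FF_q)$ and the corresponding
$\ell$-adic group occur regularly as Galois groups over $\QQ(t)$ if
$q\equiv 5 \bmod 8$ and $n>6+2\varphi((q-1)/4)$. We give a short proof,
which lowers the bound and extends to all odd $q>3$. The representation
is the parabolic cohomology of a family of twists of the Legendre curve.
A computation with $3\times 3$ block matrices shows that its image
contains all elementary matrices. Its determinant is controlled by a
rational Kummer cover of the parameter space and one self-dual fibre.
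\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

For a polynomial $f$, the equation
$$ w^2=f(u)\,(z-u)(z^2-1) $$
defines a quadratic twist of the Legendre curve over the $u$-line. Tensor
its Tate module with a character of finite order and take the parabolic
cohomology over the $u$-line. As $f$ varies, these groups form an \'etale
local system on a space of polynomials. We apply it to the inverse Galois
problem.\\

A profinite group $G$ {\it occurs regularly over} $\QQ(t)$ if there is a
continuous homomorphism $\Gal(\overline{\QQ(t)}/\QQ(t))\to G$ which is
surjective on $\Gal(\overline{\QQ(t)}/\bar\QQ(t))$. For $q=\ell^s$, let
$O_q$ be the ring of integers in the unramified extension of $\QQ_\ell$ of
degree $s$. The main theorem of Dettweiler's Habilitationsschrift
(\cite{D1}, Thm.~II, and Thm.~6.3.1 for the profinite form) says that
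$\SL_{2n+1}(\FF_q)$ and $\SL_{2n+1}(O_q)$ occur regularly over $\QQ(t)$
whenever
$$ q\equiv 5 \bmod 8\qquad\text{and}\qquad n>6+2\varphi((q-1)/4)\,, $$
where $\varphi$ is Euler's function.

The proof in \cite{D1} applies two middle convolutions to a dihedral local
system, and then has two difficult parts. The determinant is bounded by
means of Deligne's theory of weights, equivariant resolution of
singularities, and Henniart's theorem on compatible systems. The image is
found from criteria for irreducibility and primitivity, Wagner's
classification of groups containing homologies, and a Frattini lifting
theorem. The revised version \cite{D2} still rests on Henniart's theorem.

Later, Dettweiler and Reiter \cite{DR} realized $\SL_N(O_q)$ for all odd
$q>3$ and all $N>8\varphi(q-1)+11$, a range which does not contain that of
\cite{D1}. (A smaller bound had been announced in \cite{D3}.) They obtain
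the determinant from the $\ell$-adic Fourier transform \cite{D3}, and the
image again from a classification of reflection groups and Frattini
lifting. Nesterov \cite{Ne} uses cyclic covers of the line to treat
certain groups $\PSL_N(\FF_q)$ with $N$ even over $\QQ$.\\

Our proof needs none of these tools. It gives the following result, see
Thm.~\ref{main}:\\

\noindent{\bf Theorem I.} {\it Let $\ell$ be an odd prime and let
$q=\ell^s$. Let $e$ be a divisor of $q-1$ such that $\ell$ has order $s$
modulo $e$ and $-1$ is not a power of $\ell$ modulo $e$. Then
$\SL_{2n+1}(O_q)$ occurs regularly over $\QQ(t)$ for all
$n\geq 2\varphi(e)$.}\\

Suitable choices of $e$ give the next statement, see Cor.~\ref{cor}. Its
first part contains Dettweiler's theorem.\\

\noindent{\bf Theorem II.} {\it The groups $\SL_{2n+1}(O_q)$,
$\SL_{2n+1}(\FF_q)$ and $\PSL_{2n+1}(\FF_q)$ occur regularly over $\QQ(t)$
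in each of the following cases:
\begin{enumerate}
\item[\rm(i)] $q\equiv 5\bmod 8$ and $n\geq\max\{4,\,2\varphi((q-1)/4)\}$;
\item[\rm(ii)] $q>3$ is odd and $n\geq 2\varphi(q-1)$.
\end{enumerate}}

The argument has three steps. First, carrying two roots of $f$ together
around the other singular points gives block triangular matrices. The
group they generate, together with the half twists of three roots,
contains two opposite block unitriangular groups, and hence
$\SL_{2n+1}(O_q)$. Second, the square of the determinant becomes
geometrically trivial once we extract $e$-th roots of finitely many values
$f(p)$. These values are among the coordinates of $f$, so the resulting
cover is still an open subset of an affine space. Third, if $f$ is an odd
polynomial, then the symmetry $u\mapsto -u$ makes the fibre self-dual. So
the square of the determinant is trivial arithmetically as well, and in
odd dimension a quadratic twist finishes the proof.\\

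Several ingredients come from earlier work. Families of quadratic twists
and their monodromy were studied by Katz \cite{Ka} and Hall \cite{Ha}. The
braid action on parabolic cohomology is taken from V\"olklein \cite{Vo}
and from Dettweiler and Wewers \cite{DW}. The idea of finding two opposite
unipotent radicals in the image of a braid group is taken from
Venkataramana's work on the Burau and Gassner representations \cite{Ve}.
The final twist by the determinant is as in \cite{D1} and \cite{DR}. A
symmetry $u\mapsto-u$ serves in \cite{DR} to compute a local Frobenius
eigenvalue, and a constant character is evaluated on a special fibre in
\cite{Ne}.

The results quoted without proof are the general facts of
Section~\ref{prelim}. We do not treat even dimensions. Theorem~I of
\cite{D1}, which is the auxiliary result on determinants, and Theorem~III,
on specializations of ${\rm PGL}_2(\FF_\ell)$-extensions, are neither used
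nor reproved.

\section{Preliminaries}\label{prelim}

This section fixes the notation and lists the standard results that we
need.

\subsection{Coefficients and linear groups.}\label{coeff}

Throughout, $\ell$, $q$ and $e$ are as in Theorem~I. We write $O=O_q$,
$K=O[1/\ell]$ and $W=O^2$. Maps act from the left. The hypothesis forces
$e\geq 3$, so $\varphi(e)$ is even.

Let $\zeta\in O$ be a primitive $e$-th root of unity. Its reduction has
order $e$, so $1-\zeta$ is a unit. By hypothesis, the reductions of
$\zeta$ and $\zeta^{-1}$ have distinct minimal polynomials over
$\FF_\ell$, both of degree $s$. The Chinese remainder theorem and
Nakayama's lemma therefore give
\begin{equation}\label{split}
\ZZ_\ell[(\zeta,\zeta^{-1})]=O\times O\,.
\end{equation}

Let $N\geq3$. Since $O$ is local, $\SL_N(O)$ is generated by the
elementary matrices $E_{ij}(c)$, $i\neq j$, $c\in O$. It is perfect,
because
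\begin{equation}\label{elem}
E_{ij}(c)=[E_{ik}(c),E_{kj}(1)]\qquad(i,j,k\text{ distinct}).
\end{equation}
It spans the full matrix ring over $O$, so the only lattices in $K^N$
which it stabilizes are the multiples of $O^N$.

\subsection{Braids and tuples of affine maps.}\label{tuples}

Let $\bA=(A_1,\ldots,A_r)$ be a tuple in $\GL(W)$ with $A_1\cdots A_r=1$.
Set
$$ V_k:=(1-A_k)W\,,\qquad C_\bA:=V_1\oplus\cdots\oplus V_r\,. $$
We regard $(v_1,\ldots,v_r)\in C_\bA$ as the tuple of affine maps
$$ g_k:\;x\longmapsto A_kx+v_k\,. $$
The condition $v_k\in V_k$ says that $g_k$ has a fixed point. Let
$Z_\bA\subseteq C_\bA$ be the submodule defined by $g_1\cdots g_r=1$.
Conjugation by the translation $x\mapsto x+c$ adds $(1-A_k)c$ to $v_k$.
Let $B_\bA\subseteq Z_\bA$ consist of the tuples $((1-A_k)c)_k$, $c\in W$.
Then
$$ V_\bA:=Z_\bA/B_\bA $$
is the module of tuples with product $1$, up to conjugation by
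translations.

The standard generators $\sigma_1,\ldots,\sigma_{r-1}$ of the braid group
act on tuples in any group by
$$ \sigma_k:\;(\ldots,g_k,\,g_{k+1},\ldots)\longmapsto
(\ldots,g_kg_{k+1}g_k^{-1},\,g_k,\ldots)\,. $$
A braid which fixes $\bA$ acts $O$-linearly on $C_\bA$. It preserves the
product $g_1\cdots g_r$ and every common fixed point of the $g_k$. So it
acts trivially on $C_\bA/Z_\bA$ and on $B_\bA$, and it induces an
automorphism of $V_\bA$.

\subsection{Variation of parabolic cohomology.}\label{variation}

For a geometrically connected variety $S$ over $\QQ$, we write $\pi_1(S)$
for the \'etale fundamental group and $\pi_1^\geo(S)$ for that of
$S_{\bar\QQ}$. The loops in $S(\CC)$ are dense in $\pi_1^\geo(S)$. A
rational point gives a decomposition
$\pi_1(S)=\pi_1^\geo(S)\rtimes G_\QQ$, where $G_\QQ=\Gal(\bar\QQ/\QQ)$.

Assume that $S$ is smooth and affine. Let $D\subset\PP^1_S$ be finite
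\'etale of degree $r\geq 3$ over $S$, and let $\G$ be an \'etale local
system with stalk $W$ on $U=\PP^1_S\setminus D$. Fix $s_0\in S(\QQ)$, and
let $\G_0$ be the restriction of $\G$ to the fibre $U_0$ over $s_0$. The
{\it parabolic cohomology} $H^1_p(\G_0)$ is the image of
$$ H^1_c(U_{0,\bar\QQ},\G_0\otimes K)\longrightarrow
H^1(U_{0,\bar\QQ},\G_0\otimes K)\,. $$
Choose a point $u_0\in U_0(\CC)$, any numbering of the $r$ punctures, and
an orientation preserving homeomorphism of the sphere which takes the
punctures to $1,\ldots,r$ and $u_0$ to $\infty$. The standard loops around
the punctures then give the {\it monodromy tuple} $\bA$ of $\G_0$. A loop
in $S(\CC)$ along which $D$ avoids $u_0$ gives a braid on $r$ strands.

\begin{prop}\label{standard}
There is an \'etale local system $\V$ of $K$-vector spaces on $S$ whose
stalk at $s_0$ is the $G_\QQ$-module $H^1_p(\G_0)$, and the following
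holds.
\begin{enumerate}
\item[\rm(i)] The stalk is identified with $V_\bA\otimes K$. Let $\gamma$
be a loop at $s_0$ along which $D$ avoids $u_0$, and suppose that $\G$ has
monodromy $\pm1$ along $\{u_0\}\times\gamma$. Then the braid of $\gamma$
fixes $\bA$, and $\gamma$ acts on the stalk as this braid does, up to
sign.
\item[\rm(ii)] There is an isomorphism of $G_\QQ$-modules
$H^1_p(\G_0)^\vee\simeq H^1_p(\G_0^\vee)(1)$.
\end{enumerate}
\end{prop}

The existence of $\V$ and (i) are the base change and comparison theorems,
combined with the description of $H^1$ by cocycles; see \cite{DW},
Lemma~1.2, Lemma~2.2, Thm.~2.5 and Thm.~3.2, where right actions are used.
Part (ii) is Poincar\'e duality on a curve, see \cite{Mi}, Chap.~V.2.

\subsection{Complements of hypersurfaces.}\label{hyper}

Let $S\subseteq\AA^d_\QQ$ be the complement of a hypersurface. We use two
classical facts, see \cite{Di}, Chap.~4.

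The group $H_1(S(\CC),\ZZ)$ has a basis consisting of one meridian for
each complex irreducible component of the hypersurface. The coordinates of
a loop are the winding numbers of the equations of these components.

By Zariski's theorem, the fundamental group of $(L\cap S)(\CC)$ surjects
onto that of $S(\CC)$ for all $L$ in a nonempty Zariski open set of lines.
Some of these lines are defined over $\QQ$, since rational lines are
Zariski dense.

\subsection{The Legendre curve.}\label{legendre}

The elliptic curve $w^2=(z-u)(z^2-1)$ over $\AA^1\setminus\{\pm1\}$ is,
over $\CC$, the Legendre curve with parameter $(u+1)/2$. In a suitable
basis its monodromy group is generated by
$$ J=\begin{pmatrix}1&2\\0&1\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}1&0\\-2&1\end{pmatrix}, $$
which are the local monodromies at the two finite punctures, see
\cite{CMP}, Section~1.1. So the local monodromy is conjugate in $\GL(W)$
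to $J$ at $\pm1$, and to $-J$ at $\infty$. Since $2\in O^\times$, the two
matrices generate the $O$-algebra $\End(W)$.

\section{Properties of the braid action}\label{braids}

This section is linear algebra in the setting of Section~\ref{tuples}.

\subsection{The determinant.}

We start with one point of monodromy $-1$ travelling around another
puncture.

\begin{lem}\label{detlem}
If $A_1=-1$, then $\sigma_1^2$ fixes $\bA$, and its determinant on
$V_\bA\otimes K$ is $(-1)^{\rk V_2}\det A_2$. If also $A_2=-1$, then
$\sigma_1$ has determinant $\pm1$.
\end{lem}

\proof By Section~\ref{tuples} we may compute the determinant on $C_\bA$.
The braid $\sigma_1^2$ first conjugates $g_2$ by $g_1$, and then $g_1$ by
the new $g_2$. These are the substitutions
$$ v_2\longmapsto -v_2+(1-A_2)v_1\qquad\text{and}\qquad
v_1\longmapsto A_2v_1+2v_2\,, $$
of determinants $(-1)^{\rk V_2}$ and $\det A_2$. For $A_2=-1$ both are
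equal to $1$. \Endproof

\subsection{Generation of the special linear group.}

Suppose that $A_2=A_3=-1$. For $4\leq j<r$, let $\beta_j$ be the braid
which carries the points $2$ and $3$, side by side, once around the points
$4,\ldots,j$. Only the points $2$ and $3$ move. To compute its action, one
passes the pair $(g_2,g_3)$ to the right across the block
$(g_4,\ldots,g_j)$, and then the block to the right across the pair. With
$\tau=g_2g_3$ and $h=g_4\cdots g_j$, this gives:
\begin{equation}\label{push}
\beta_j\text{ conjugates }g_4,\ldots,g_j\text{ by }\tau,
\text{ and }g_2,g_3\text{ by }\tau h\tau^{-1}.
\end{equation}
The other entries are unchanged. In particular $\beta_j$ fixes $\bA$.

\begin{prop}\label{gen}
Assume that
\begin{enumerate}
\item[\rm(a)] $A_1=A_2=A_3=-1$, and $A_r$ is a scalar $\zeta$ of order
$e$;
\item[\rm(b)] each $V_k$ is a direct summand of $W$;
\item[\rm(c)] the $A_k$ generate the $O$-algebra $\End(W)$.
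\end{enumerate}
Then $V_\bA$ is free of rank $\sum_k\rk V_k-4$, and the closed subgroup
$G$ of $\GL(V_\bA)$ generated by
$\sigma_1,\sigma_2,\beta_4,\ldots,\beta_{r-1}$ contains $\SL(V_\bA)$.
\end{prop}

\proof {\it Step 1: Coordinates.} The product $g_1g_2g_3$ is the map
$x\mapsto -x+v_1-v_2+v_3$. Conjugation by the translation by $c$ adds $2c$
to its constant term. Hence each class in $V_\bA$ has a unique
representative with $v_2=v_1+v_3$. The product relation determines $g_r$,
and it imposes no further condition because $V_r=W$. Thus
$$ V_\bA=W\oplus V'\oplus W\,,\qquad V':=V_4\oplus\cdots\oplus V_{r-1}\,, $$
with coordinates $(v_3,y,v_1)$, where $y=(v_4,\ldots,v_{r-1})$. This gives
the rank. By (c), we have $V'\neq0$.

\medskip\noindent{\it Step 2: The matrices.} The braids $\sigma_1$ and
$\sigma_2$ preserve $g_1g_2g_3$, and they act by
$$ \sigma_1(v_3,y,v_1)=(v_3,\,y,\,v_1-v_3)\,,\qquad
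\sigma_2(v_3,y,v_1)=(v_3+v_1,\,y,\,v_1)\,. $$
So $\omega:=\sigma_1\sigma_2\sigma_1$ sends $(v_3,y,v_1)$ to
$(v_1,y,-v_3)$, and $\omega^2={\rm diag}(-1,1,-1)$.

For $4\leq j<r$, set $H_j:=A_4\cdots A_j$, and define $X_j:V'\to W$ and
$P_j:W\to V'$ by
\begin{align*}
X_j\,y&:=v_4+H_4v_5+\cdots+H_{j-1}v_j\,,\\
P_j\,c&:=\big((1-A_4)c,\ldots,(1-A_j)c,\,0,\ldots,0\big)\,.
\end{align*}
In \eqref{push}, the map $\tau$ is the translation by $v_2-v_3=v_1$, and
$h(x)=H_jx+X_jy$. Therefore $\beta_j$ fixes $v_1$ and acts by
$$ y\longmapsto y+P_jv_1\,,\qquad
v_k\longmapsto H_jv_k+2X_jy+2(1-H_j)v_1\quad(k=2,3)\,. $$
The constant term of $g_1g_2g_3$ is now $(1-H_j)v_1$. We restore the
normalization by conjugating with the translation by
$\frac12(H_j-1)v_1$, and obtain
\begin{equation}\label{beta}
\beta_j=\begin{pmatrix}H_j&2X_j&1-H_j\\0&1&Y_j\\0&0&H_j\end{pmatrix},
\qquad Y_j:=P_j+\tfrac12P_{r-1}(H_j-1)\,.
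\end{equation}

\medskip\noindent{\it Step 3: The unitriangular group.} Let $\N$ be the
group of all block matrices
$$ \begin{pmatrix}1&X&Z\\0&1&Y\\0&0&1\end{pmatrix}. $$
Sending such a matrix to $(X,Y)$ is a homomorphism from $\N$ to
$\Hom(V',W)\oplus\Hom(W,V')$. Let $\Lambda$ be the image of $G\cap\N$. It
is a closed subgroup, hence a $\ZZ_\ell$-submodule. The commutator
$\omega^2\beta_j\omega^{-2}\beta_j^{-1}$ lies in $G\cap\N$, and it shows
that
$$ (-4X_j,\,-2Y_jH_j^{-1})\in\Lambda\,. $$

Conjugation by $\beta_j^{\pm1}$ shows that $\Lambda$ is stable under
$$ (X,Y)\longmapsto(HX,\,YH^{-1}) $$
for $H=H_j^{\pm1}$. The same is trivially true for $H=-1$. So it is true
for all $H$ in $\langle A_1,\ldots,A_r\rangle$, and in particular for
$H=\zeta$. By \eqref{split}, $\Lambda$ is an $(O\times O)$-module, that
is,
$$ \Lambda=\Lambda_1\oplus\Lambda_2\,,\qquad
\Lambda_1\subseteq\Hom(V',W)\,,\quad\Lambda_2\subseteq\Hom(W,V')\,. $$
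By (c), $\Lambda_1$ is a left $\End(W)$-module and $\Lambda_2$ is a right
$\End(W)$-module. They contain all $X_j$ and all $Y_j$, respectively.

Set $X_3=0$, $P_3=0$ and $H_3=1$. Then $\Lambda_1$ contains the
projections
$$ H_{j-1}^{-1}(X_j-X_{j-1}):\;y\longmapsto v_j\,. $$
By (b), every linear map $V_j\to W$ extends to $W$. Hence
$\Lambda_1=\Hom(V',W)$.

The product relation gives $H_{r-1}=-\zeta^{-1}$, so
$Y_{r-1}=\frac12(1-\zeta^{-1})P_{r-1}$. Thus $\Lambda_2$ contains
$P_{r-1}$, and by \eqref{beta} it contains every $P_j$. The map
$P_j-P_{j-1}$ sends $W$ onto the summand $V_j$ of $V'$. Since $W$ is free,
every linear map $W\to V_j$ factors through it. Hence
$\Lambda_2=\Hom(W,V')$.

So every pair $(X,Y)$ occurs in $G\cap\N$. The commutator of elements with
images $(X,0)$ and $(0,Y)$ has image $(0,0)$ and corner entry $Z=XY$. As
$V'$ is free and nonzero, these products generate $\End(W)$ additively. It
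follows that $\N\subseteq G$.

\medskip\noindent{\it Step 4: Elementary matrices.} The group $G$ also
contains $\omega\N\omega^{-1}$, which is the group of lower block
unitriangular matrices. So it contains $E_{ij}(c)$ whenever $i$ and $j$
lie in different blocks. By \eqref{elem} it contains all elementary
matrices. \Endproof

\section{Twists of the Legendre curve}\label{twists}

We now construct a local system over $\QQ$ to which Section~\ref{braids}
applies. Let $\iota$ denote the involution $u\mapsto-u$.

\subsection{A cyclic character.}

Let $\xi=\exp(2\pi i/e)$, and let $M\in\QQ[u]$ be the minimal polynomial
of $\theta=(1+\xi)/(1-\xi)$. Since $\QQ(\theta)=\QQ(\xi)$, it has degree
$\varphi(e)$. Its roots are nonzero and purely imaginary, so complex
conjugation acts on them as $\iota$ does. The next lemma is the classical
regular realization of a cyclic group (compare \cite{MM}, Chap.~I.5), with
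a symmetric choice of branch points.

\begin{lem}\label{char}
There is a continuous character
$\chi:\pi_1(\AA^1_\QQ\setminus\{M=0\})\to O^\times$ whose local monodromy
has order $e$ at each root of $M$ and is trivial at $\infty$, and which
satisfies $\iota^*\chi=\chi^{-1}$.
\end{lem}

\proof Let $\Gamma$ be this fundamental group, based at the rational point
$0$. Let $\Gamma'$ be the normal subgroup which corresponds to the
constant extension $\QQ(\xi)$. The Kummer cover $\sqrt[e]{u-\theta}$
defines a character $\kappa$ of $\Gamma'$ of order $e$, whose values we
embed in $O^\times$. Let $\chi$ be its composition with the transfer
$\Gamma\to(\Gamma')^{\rm ab}$. For $\gamma\in\Gamma'$ we have
$$ \chi(\gamma)=\prod_{\alpha\in\Gamma/\Gamma'}
\kappa(\alpha\gamma\alpha^{-1})\,. $$
Let $\gamma_p$ be a simple counterclockwise loop around a root $p$ of $M$.
The elements $\alpha\gamma_p\alpha^{-1}$ generate inertia groups at the
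various roots of $M$, and exactly one of them belongs to $\theta$. So
$\chi(\gamma_p)$ has order $e$.

Complex conjugation, as an element of $G_\QQ\subset\Gamma$, conjugates
$\gamma_p$ into a clockwise loop around $\bar p=-p$. Hence
$\chi(\gamma_p)\chi(\gamma_{-p})=1$. Therefore $\chi$ is unramified at
$\infty$, and $\chi\cdot\iota^*\chi$ is geometrically trivial. After
multiplying $\chi$ by a character of $G_\QQ$, we may assume that its fibre
at $0$ is the trivial $G_\QQ$-module. Since $\iota$ fixes $0$, we then
have $\chi\cdot\iota^*\chi=1$. \Endproof

\subsection{The underlying local system.}\label{system}

Let $n\geq2\varphi(e)$. Choose $\epsilon\in\{0,1\}$ with
$\epsilon\equiv n\bmod2$, and set
$$ d:=n+1-\epsilon-\varphi(e)\,. $$
Then $d$ is odd and $d\geq\varphi(e)+1\geq3$. Let $S\subset\AA^d_\QQ$ be
the space of monic separable polynomials $f(u)$ of degree $d$ which are
prime to $(u^2-1)M(u)$. Its base point will be the odd polynomial
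$$ f_0:=u\prod_{k=2}^{(d+1)/2}(u^2-k^2)\;\in\;S(\QQ)\,. $$
Let $U\subset\AA^1\times S$ be defined by $(u^2-1)M(u)f(u)\neq0$. On $U$
we have the elliptic curve
\begin{equation}\label{curve}
w^2=(u^2-1)^\epsilon f(u)\,(z-u)(z^2-1)\,.
\end{equation}
Let $\T$ be its $\ell$-adic Tate module, and set
$\G:=\T\otimes_{\ZZ_\ell}\chi$.

By Section~\ref{legendre} and Lemma~\ref{char}, and since $d$ is odd, the
entries of the monodromy tuple $\bA$ of $\G_0$ are as follows, up to
conjugation in $\GL(W)$:
$$
\begin{array}{|c|c|c|c|}\hline
\text{puncture}&\text{number}&A_k&\rk V_k\\ \hline
\text{root of }f_0&d&-1&2\\
\text{root of }M&\varphi(e)&\text{scalar of order }e&2\\
\pm1&2&(-1)^\epsilon J&1+\epsilon\\
\infty&1&J&1\\ \hline
\end{array}
$$
Number the punctures so that the first three are roots of $f_0$ and the
last is a root of $M$. Conditions (a) and (b) of Prop.~\ref{gen} can then
be read off from the table. Condition (c) holds because, up to scalars,
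the $A_k$ generate the monodromy group of the Legendre curve. Hence
$V:=V_\bA$ is free of rank
$$ 2d+2\varphi(e)+2(1+\epsilon)+1-4=2n+1\,. $$
Let $\rho:\pi_1(S)\to\GL(V\otimes K)$ be the representation belonging to
the local system $\V$ of Prop.~\ref{standard}, and let
$\delta:=\det\rho$.

\begin{prop}\label{three}
\begin{enumerate}
\item[\rm(i)] The group $\rho(\pi_1^\geo(S))$ contains $\SL(V)$.
\item[\rm(ii)] Let $\gamma$ be a loop in $S(\CC)$. If for every root $p$
of $M$ the winding number of $f(p)$ along $\gamma$ is divisible by $e$,
then $\delta(\gamma)^2=1$.
\item[\rm(iii)] The character $\delta^2$ is trivial on the subgroup
$G_\QQ\subset\pi_1(S)$ defined by $f_0$.
\end{enumerate}
\end{prop}

\proof The sheaf $\G$ depends on $f$ only through a quadratic twist. So
Prop.~\ref{standard}~(i) applies to every loop along which $f(u_0)\neq0$.

(i) The braids $\sigma_1,\sigma_2,\beta_4,\ldots,\beta_{r-1}$ move only
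roots of $f$, so they come from loops in $S(\CC)$. By Prop.~\ref{gen}, the
compact group $\{\pm1\}\cdot\rho(\pi_1^\geo(S))$ contains $\SL(V)$. Since
$\SL(V)$ is perfect, taking commutators removes the sign.

(ii) Over $\CC$, the components of $\AA^d\setminus S$ are the discriminant
locus and the hyperplanes $f(p)=0$, where $p$ is $\pm1$ or a root of $M$.
We evaluate $\delta^2$ on their meridians, renumbering the punctures for
each one.

A meridian of the discriminant locus exchanges two roots of $f$. It is the
braid $\sigma_1^{\pm1}$ with $A_1=A_2=-1$, so $\delta^2=1$ on it by
Lemma~\ref{detlem}. A meridian of $f(p)=0$ carries one root of $f$ around
$p$. It is the braid $\sigma_1^{\pm2}$, where $A_1=-1$ and $A_2$ is the
local monodromy at $p$. By the same lemma, $\delta^2$ takes the value
$(\det A_2)^{\pm2}$ on it. This is $1$ for $p=\pm1$, and it is an $e$-th
root of unity if $M(p)=0$. The claim now follows from
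Section~\ref{hyper}.

(iii) For $f=f_0$, the map $(u,z,w)\mapsto(-u,-z,w)$ preserves
\eqref{curve}. So the restriction $\T_0$ of $\T$ to $U_0$ satisfies
$\iota^*\T_0\simeq\T_0$. The Weil pairing gives $\T_0^\vee(1)\simeq\T_0$,
and $\chi^{-1}=\iota^*\chi$ by Lemma~\ref{char}. Hence
$\G_0^\vee(1)\simeq\iota^*\G_0$. As $\iota$ is an automorphism of $U_0$
over $\QQ$, Prop.~\ref{standard}~(ii) yields isomorphisms of
$G_\QQ$-modules
$$ H^1_p(\G_0)^\vee\;\simeq\;H^1_p(\iota^*\G_0)\;\simeq\;H^1_p(\G_0)\,. $$
Taking determinants gives $\delta^{-1}=\delta$ on $G_\QQ$. \Endproof

\section{Applications to the inverse Galois problem}

\subsection{Regular realizations of special linear groups.}

Recall that $\ell$ is odd, that $q=\ell^s$, and that $e$ is a divisor of
$q-1$ modulo which $\ell$ has order $s$ and $-1$ is not a power of $\ell$.

\begin{thm}\label{main}
For every $n\geq2\varphi(e)$, the group $\SL_{2n+1}(O_q)$ occurs regularly
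over $\QQ(t)$.
\end{thm}

We first deduce Theorem~II.

\begin{cor}\label{cor}
The groups $\SL_{2n+1}(O_q)$, $\SL_{2n+1}(\FF_q)$ and
$\PSL_{2n+1}(\FF_q)$ occur regularly over $\QQ(t)$ if
\begin{enumerate}
\item[\rm(i)] $q\equiv5\bmod8$ and $n\geq\max\{4,\,2\varphi(m)\}$, where
$m=(q-1)/4$, or if
\item[\rm(ii)] $q>3$ is odd and $n\geq2\varphi(q-1)$.
\end{enumerate}
In case {\rm(i)}, $O_q$ is the ring $O_\lambda$ of {\rm\cite{D1},
Thm.~6.3.1}, that is, the valuation ring of the completion of
$\QQ(\zeta_m+\zeta_m^{-1},\sqrt{-1})$ at a prime $\lambda$ over $\ell$.
Here $\zeta_m$ is a primitive $m$-th root of unity.
\end{cor}

\proof The two finite groups are quotients of $\SL_{2n+1}(O_q)$, so it
suffices to find a suitable $e$.

(i) Here $s$ is odd and $\ell\equiv5\bmod8$. For $q=5$ take $e=4$. For
$q>5$ take $e=m$, which is odd and at least $3$. If $0<k<s$, then
$0<\ell^k-1\leq q/5-1<m$. So $\ell$ has the odd order $s$ modulo $m$, and
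$-1$, which has order $2$, is not a power of $\ell$.

In particular $\QQ_\ell(\zeta_m)=K$, and this also holds for $q=5$. The
field $K$ has odd degree over $\QQ_\ell$ and degree at most $2$ over
$\QQ_\ell(\zeta_m+\zeta_m^{-1})$, so it equals the latter field. Since
$\sqrt{-1}\in\QQ_\ell$, we get $O_\lambda=O_q$.

(ii) Take $e=q-1$. For $0\leq k<s$ we have $\ell^k+1\leq q/3+1<q-1$, and
this gives both conditions on $e$. \Endproof

\noindent{\bf Proof of the theorem:} We keep the notation of
Section~\ref{system}. Consider pairs of polynomials $(a,b)$, where $a$ is
monic of degree $d-\varphi(e)$ and $\deg b<\varphi(e)$. They form an
affine space $\AA^d_\QQ$. Set
$$ f_{a,b}:=aM+(\text{remainder of }f_0\,b^e\text{ on division by }M)\,. $$
Let $S'\subset\AA^d_\QQ$ be the set where $f_{a,b}\in S$. It is the
complement of a hypersurface. It contains the rational point $(a_0,1)$
over $f_0$, where $a_0$ is the quotient of $f_0$ on division by $M$. We
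use this base point and pull $\rho$ and $\delta$ back to $\pi_1(S')$.

At every root $p$ of $M$ we have
\begin{equation}\label{kummer}
f_{a,b}(p)=f_0(p)\,b(p)^e.
\end{equation}
Over $\CC$, the values $b(p)$ are coordinates for $b$, and $a$ is
determined by $f_{a,b}$. So $S'(\CC)\to S(\CC)$ is the covering obtained
by choosing an $e$-th root of each of the units $f(p)/f_0(p)$. It is
connected, because $S'$ is open in an affine space, and it is Galois with
abelian group $(\ZZ/e\ZZ)^{\varphi(e)}$. Thus $\pi_1^\geo(S')$ contains
the commutator subgroup of $\pi_1^\geo(S)$. Since $\SL(V)$ is perfect,
Prop.~\ref{three}~(i) gives
\begin{equation}\label{big}
\rho(\pi_1^\geo(S'))\supseteq\SL(V)\,.
\end{equation}

By \eqref{kummer}, the image of any loop in $S'(\CC)$ satisfies the
hypothesis of Prop.~\ref{three}~(ii). Hence $\delta^2$ is trivial on
$\pi_1^\geo(S')$. By Prop.~\ref{three}~(iii), it is then trivial on all of
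$\pi_1(S')=\pi_1^\geo(S')\rtimes G_\QQ$.

The representation $\rho':=\rho\otimes\delta$ of $\pi_1(S')$ therefore has
determinant $\delta^{2n+2}=1$. It agrees with $\rho$ on commutators, so
\eqref{big} holds for $\rho'$ too. Its image is compact and hence
stabilizes a lattice in $V\otimes K$. By Section~\ref{coeff}, this lattice
is a multiple of $V$. We conclude that
$$ \rho'(\pi_1^\geo(S'))=\rho'(\pi_1(S'))=\SL(V)\simeq\SL_{2n+1}(O_q)\,. $$

Finally, by Section~\ref{hyper} there is a line $L$ over $\QQ$ such that
$\pi_1^\geo(L\cap S')$ surjects onto $\pi_1^\geo(S')$. Let $t$ be a
coordinate on $L$. The composition
$$ \Gal(\overline{\QQ(t)}/\QQ(t))\longrightarrow\pi_1(L\cap S')
\longrightarrow\pi_1(S')\stackrel{\rho'}{\longrightarrow}\SL_{2n+1}(O_q) $$
is then surjective on $\Gal(\overline{\QQ(t)}/\bar\QQ(t))$. \Endproof

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

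\bibitem{CMP} J.~Carlson, S.~M\"uller-Stach and C.~Peters,
{\it Period Mappings and Period Domains}, Cambridge University Press, 2003.

\bibitem{D1} M.~Dettweiler, {\it Galois realizations of classical groups
and the middle convolution}, Habilitationsschrift, Heidelberg, 2005,
arXiv:math/0605381.

\bibitem{D2} M.~Dettweiler, {\it On the middle convolution of local
systems}, with an appendix by M.~Dettweiler and S.~Reiter,
arXiv:0810.3334.

\bibitem{D3} M.~Dettweiler, {\it On the $\ell$-adic Fourier transform and
the determinant of the middle convolution}, arXiv:1501.07807.

\bibitem{DR} M.~Dettweiler and S.~Reiter, {\it On Galois realizations of
special linear groups}, arXiv:2309.14115.

\bibitem{DW} M.~Dettweiler and S.~Wewers, {\it Variation of local systems
and parabolic cohomology}, Israel J. Math. 156 (2006), 157--185,
arXiv:math/0310139.

\bibitem{Di} A.~Dimca, {\it Singularities and Topology of Hypersurfaces},
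Springer, 1992.

\bibitem{Ha} C.~Hall, {\it Big symplectic or orthogonal monodromy modulo
$\ell$}, Duke Math. J. 141 (2008), 179--203.

\bibitem{Ka} N.~M.~Katz, {\it Twisted $L$-Functions and Monodromy}, Annals
of Mathematics Studies 150, Princeton University Press, 2002.

\bibitem{MM} G.~Malle and B.~H.~Matzat, {\it Inverse Galois Theory},
Springer, 1999.

\bibitem{Mi} J.~S.~Milne, {\it \'Etale Cohomology}, Princeton University
Press, 1980.

\bibitem{Ne} S.~Nesterov, {\it Simple Lie groups of type $A_n$ as Galois
groups over $\QQ$}, arXiv:2604.27402.

\bibitem{Ve} T.~N.~Venkataramana, {\it Monodromy of cyclic coverings of
the projective line}, Invent. Math. 197 (2014), 1--45.

\bibitem{Vo} H.~V\"olklein, {\it The braid group and linear rigidity},
Geom. Dedicata 84 (2001), 135--150.

\end{thebibliography}

\end{document}
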